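\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Leb}{\mathscr{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{On unit Hausdorff density in homogeneous groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
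\maketitle
\tableofcontents

\paragraph*{Abstract}
A.~Julia and A.~Merlo proved that, in a homogeneous group with a smooth-box norm, unit Hausdorff density characterizes rectifiable sets. They reduced the problem to the Euclidean theorem of Marstrand and Mattila. We give a short direct proof, which does not use the Euclidean theorem and contains it as a special case. The argument also covers the Carnot--Carath\'eodory distance in the first Heisenberg group.

\section{Introduction}

Let $\Haus^\alpha$ be the Hausdorff measure with gauge $(\diam)^\alpha$ on a metric space, and let $B(x,r)$ denote closed balls. A set $E$ is called \textbf{$m$-rectifiable} when $\Haus^m$-almost all of it lies in countably many Lipschitz images of compact subsets of $\R^m$. The \textbf{Hausdorff density} of $E$ at $x$ is
\[
  \Theta^\alpha(E,x):=\lim_{r\to0}\frac{\Haus^\alpha(E\cap B(x,r))}{(2r)^\alpha}.
\]
By a theorem of B.~Kirchheim \cite{Kirchheim}, an $m$-rectifiable Borel set with $\Haus^m(E)<\infty$ satisfies $\Theta^m(E,x)=1$ at $\Haus^m$-almost every $x\in E$. In Euclidean spaces the converse is the outcome of work by A.~S.~Besicovitch \cite{Besicovitch}, J.~M.~Marstrand \cite{Marstrand61,Marstrand64} and P.~Mattila \cite{Mattila75}.

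\begin{theorem}[Marstrand, Mattila]\label{thm:euclidean}
Let $E$ be a subset of Euclidean $\R^n$ with $0<\Haus^\alpha(E)<\infty$. If $\Theta^\alpha(E,\cdot)=1$ almost everywhere on $E$, then $\alpha\in\N$ and $E$ is $\alpha$-rectifiable.
\end{theorem}

For $\alpha=1$ the converse holds in all metric spaces, by D.~Preiss and J.~Ti\v{s}er \cite{PreissTiser}, while D.~Bate \cite{Bate} has announced a metric counterexample for $\alpha=2$. B.~Wilson \cite{Wilson} treated finite dimensional strictly convex normed spaces. Our subject is the following result of A.~Julia and A.~Merlo \cite{JuliaMerlo}.

\begin{theorem}[Julia, Merlo]\label{thm:main}
Every homogeneous group $\GG$ carries a homogeneous norm, namely the smooth-box norm of Lemma~\ref{lem:norm}, with the following property. For every $\alpha\ge0$ and every $E\subset\GG$ with $0<\Haus^\alpha(E)<\infty$, these two conditions are equivalent:
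\begin{itemize}
  \item[(i)] $\alpha\in\N$ and $E$ is $\alpha$-rectifiable;
  \item[(ii)] $\Theta^\alpha(E,x)=1$ at $\Haus^\alpha$-almost every $x\in E$.
\end{itemize}
\end{theorem}

Null sets are left out only because they satisfy (ii) and the covering condition trivially, and so say nothing about $\alpha$.

\medskip

The proof in \cite{JuliaMerlo} constructs an enlargement of the unit ball with the same diameter, estimates the size of the balls that fit between the two sets, and deduces that $E$ is covered by almost isometric graphs over the first layer. It then transfers the density to the first layer and applies Theorem~\ref{thm:euclidean}. The proof given here needs neither the enlarged ball, nor these estimates, nor Theorem~\ref{thm:euclidean}. No rectifiability criterion is quoted either. As in \cite{JuliaMerlo}, the implication (i)$\Rightarrow$(ii) is Kirchheim's theorem. For (ii)$\Rightarrow$(i) we use only basic measure theory and the two textbook statements recalled in Section~\ref{sec:prelim}.

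\medskip

There are three steps. First, in a blow-up of $E$ every point has an antipode with respect to every other point. The equality case of the triangle inequality then shows that the blow-up projects isometrically to the first layer, onto a set which is symmetric about each of its points. A reader who grants Theorem~\ref{thm:euclidean}, as \cite{JuliaMerlo} does, can stop here (Remark~\ref{rem:shortcut}). Second, two point reflections compose to a translation, and this forces the projection to be a linear subspace of dimension $\alpha$. Third, we project $E$ to one of these subspaces. Over the set where the maximal function of the projected measure is controlled, $E$ contains a Lipschitz graph.

\medskip

Several of these ideas are borrowed. The choice of the norm, and the principle that unit density makes the projection to the first layer almost isometric, come from \cite{JuliaMerlo}. The two-ball argument which produces antipodes is the reflection lemma of \cite{Marstrand61,Mattila75}; its reliance on strict convexity alone is exploited in \cite{Wilson} and pointed out in \cite{Bate}. Blow-ups of measures are due to Preiss \cite{Preiss}. Looking at a point of the set on the wall of an empty cylinder is the key idea of the Marstrand--Mattila rectifiability criterion \cite[Chapter~16]{MattilaBook}, and a rescaling at such a point appears in \cite[Section~2]{Pigati}. Maximal functions are a standard tool for Lipschitz approximation, see for instance \cite{DeLellisSpadaro}. The gain in length has two sources. We reflect after blowing up, where the symmetry is exact and gives integrality and flatness together. And the maximal function produces the graph directly, without a study of purely unrectifiable sets.

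\medskip

Section~\ref{sec:prelim} fixes the notation and constructs the norm. The first two steps are carried out in Section~\ref{sec:blowups}. Section~\ref{sec:proof} contains the third step and the proof of Theorem~\ref{thm:main}. Section~\ref{sec:h1}, which is not needed for that proof, deals with two other distances on the first Heisenberg group.

\section{Preliminaries}\label{sec:prelim}

In exponential coordinates, a \textbf{homogeneous group} is a finite dimensional vector space $\GG=V_1\oplus\dots\oplus V_\kappa$ with a group law $*$ for which the \textbf{dilations} $\delta_\lambda x=(\lambda x_1,\lambda^2x_2,\dots,\lambda^\kappa x_\kappa)$ are automorphisms. We have $x^{-1}=-x$ and
\[
  (x*y)_\ell=x_\ell+y_\ell+Q_\ell(x,y),
\]
where $Q_1=0$ and $Q_\ell$ is a polynomial in the components of index less than $\ell$, with $Q_\ell(x,0)=Q_\ell(0,y)=0$. In particular the projection $\pi(x):=x_1$ is a homomorphism onto $(V_1,+)$, and $\pi\circ\delta_\lambda=\lambda\pi$.

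A \textbf{homogeneous norm} is a function $\|\cdot\|$ such that $\|\delta_\lambda x\|=\lambda\|x\|$ and $d(x,y):=\|x^{-1}*y\|$ is a distance. This distance induces the usual topology, and its closed balls are compact. Fix a Euclidean norm $|\cdot|$ on each $V_\ell$. The \textbf{smooth-box norm} of \cite{FSSC} is
\[
  \|x\|:=\max_{1\le\ell\le\kappa}\epsilon_\ell|x_\ell|^{1/\ell},\qquad \epsilon_1=1,\quad \epsilon_2,\dots,\epsilon_\kappa>0 .
\]
It makes $\pi$ a $1$-Lipschitz map. We prove the triangle inequality in order to read off its equality case.

\begin{lemma}\label{lem:norm}
If each $\epsilon_\ell$, $\ell\ge2$, is small enough in terms of the preceding ones, then $\|\cdot\|$ is a homogeneous norm, and
\begin{equation}\label{eq:strict}
  \|x\|=\|y\|=\tfrac12\|x*y\|\quad\Longrightarrow\quad \pi x=\pi y\ \text{ and }\ |\pi x|=\|x\|.
\end{equation}
\end{lemma}

\begin{proof}
Homogeneity, symmetry and positivity are clear. Let $a:=\|x\|>0$ and $b:=\|y\|>0$, and dilate so that $a+b=1$. Then $|x_j|\le\epsilon_j^{-j}a$ and $|y_j|\le\epsilon_j^{-j}b$. Every monomial of $Q_\ell$ contains a coordinate of $x$ and a coordinate of $y$, so $|Q_\ell(x,y)|\le C_\ell ab$, where $C_\ell$ depends only on $\GG$ and $\epsilon_1,\dots,\epsilon_{\ell-1}$. If $\epsilon_\ell^\ell C_\ell\le1$, we get
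\[
  \epsilon_\ell^\ell|(x*y)_\ell|\le a^\ell+b^\ell+ab<(a+b)^2=1\qquad\text{for }\ell\ge2 .
\]
Also $|x_1+y_1|\le a+b=1$. Hence $\|x*y\|\le1$, with equality only if $|x_1+y_1|=1$. When $a=b=1/2$, this equality forces $x_1=y_1$ and $|x_1|=1/2$.
\end{proof}

From now on subscripts index sequences, not layers. We need the standard density estimates for Hausdorff measures \cite[2.10.17--2.10.19]{Federer}.

\begin{proposition}\label{prop:federer}
Let $\alpha>0$, let $E$ be a Borel subset of a separable metric space with $\Haus^\alpha(E)<\infty$, and let $\mu=\Haus^\alpha\llcorner E$.
\begin{itemize}
  \item[(a)] At $\mu$-almost every $x$,
  \[
    \limsup_{r\to0}\ r^{-\alpha}\sup\{\mu(U): U\text{ open},\ x\in U,\ \diam U\le r\}\le1 .
  \]
  \item[(b)] If $K$ is a Borel set, then $\mu(B(x,r)\setminus K)=o(r^\alpha)$ at $\mu$-almost every $x\in K$.
\end{itemize}
\end{proposition}

On a Euclidean space $W$ of dimension $m$, let $\Leb_W$ be the Lebesgue measure, normalized so that balls of radius $r$ have measure $(2r)^m$. The following Hardy--Littlewood inequality is immediate from the $5r$-covering lemma \cite[Theorem~2.1]{MattilaBook}.

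\begin{proposition}\label{prop:maximal}
Let $m\ge1$, let $\tau$ be a finite Borel measure on $W$ and let $t>0$. The set of $v\in W$ such that $\tau(\{w:|w-v|<\rho\})>t\rho^m$ for some $\rho>0$ is open, and its $\Leb_W$-measure is at most $10^m\tau(W)/t$.
\end{proposition}

\section{Blow-ups of sets with unit Hausdorff density}\label{sec:blowups}

In this section and in Proposition~\ref{prop:graph}, we fix $\alpha>0$ and a Borel set $E\subset\GG$ of finite $\Haus^\alpha$-measure which satisfies (ii). We write $\mu:=\Haus^\alpha\llcorner E$ and fix a Borel set $F\subset E$ with $\mu(F)>0$. Proposition~\ref{prop:federer} and two applications of Egorov's theorem give compact sets $L\subset K\subset F$ with $\mu(L)>0$ such that, uniformly as $r\to0$,
\begin{align}
  \mu(B(x,r))&=(1+o(1))(2r)^\alpha &&\text{for }x\in K,\label{eq:ball}\\
  \mu(U)&\le(1+o(1))r^\alpha &&\text{for open $U$ meeting $K$, with }\diam U\le r,\label{eq:diam}\\
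  \mu(B(x,r)\setminus K)&=o(r^\alpha) &&\text{for }x\in L.\label{eq:dense}
\end{align}

\begin{definition}[Blow-ups]
Given $x_i\in L$ and positive $r_i\to0$, put $T_i(y):=\delta_{1/r_i}(x_i^{-1}*y)$ and $\mu_i:=r_i^{-\alpha}(T_i)_\#\mu$. If $\mu_i$ converges weakly to a Radon measure $\nu$, we call $\nu$ the \textbf{blow-up along $(x_i,r_i)$}.
\end{definition}

By \eqref{eq:ball}, $\mu_i(B(0,R))\to(2R)^\alpha$ for every $R>0$, so a blow-up always exists along a subsequence. For the rest of the section, $\nu$ is any blow-up and $S$ is its support.

\begin{lemma}\label{lem:blowup}
The set $S$ contains every cluster point of a sequence $T_i(y_i)$ with $y_i\in K$; in particular $0\in S$. For $y\in S$, $r>0$ and compact $A\subset S$,
\[
  \nu(B(y,r))=(2r)^\alpha\qquad\text{and}\qquad\nu(A)\le(\diam A)^\alpha .
\]
\end{lemma}

\begin{proof}
If $y$ is such a cluster point, \eqref{eq:ball} gives $\nu(B(y,r))\ge\limsup_i\mu_i(B(y,r))\ge(2r)^\alpha$, so $y\in S$. Conversely, let $U$ be a bounded open set meeting $S$. Then $\liminf_i\mu_i(U)>0$, so by \eqref{eq:dense} $U$ meets $T_i(K)$ for all large $i$. Thus every $y\in S$ is such a cluster point. Taking for $U$ the open $s$-neighbourhood of $A$, we get from \eqref{eq:diam} that $\nu(A)\le\liminf_i\mu_i(U)\le(\diam A+2s)^\alpha$ for every $s>0$. The choice $A=S\cap B(y,r)$ gives $\nu(B(y,r))\le(2r)^\alpha$.
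\end{proof}

\begin{proposition}\label{prop:reflection}
For all $y,z\in S$:
\begin{itemize}
  \item[(a)] there is $w\in S$ with $d(z,y)=d(y,w)=\frac12d(z,w)$;
  \item[(b)] $|\pi y-\pi z|=d(y,z)$ and $2\pi y-\pi z\in\pi(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $\rho:=d(y,z)>0$. For $0<s<\rho/3$, the sets $S\cap B(y,\rho-2s)$ and $S\cap B(z,s)$ are disjoint, and each has diameter at most $2\rho-4s$. By Lemma~\ref{lem:blowup} their union has measure $(2\rho-4s)^\alpha+(2s)^\alpha$, and therefore diameter greater than $2\rho-4s$. So some point of the first set is at distance greater than $2\rho-4s$ from a point of the second, and hence greater than $2\rho-5s$ from $z$. Letting $s\to0$, we find by compactness $w\in S$ with $d(y,w)\le\rho$ and $d(z,w)\ge2\rho$. The triangle inequality gives (a).

Now apply \eqref{eq:strict} to $z^{-1}*y$ and $y^{-1}*w$. It says that $\pi y-\pi z=\pi w-\pi y$ and that this vector has length $\rho$, which proves (b).
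\end{proof}

\begin{remark}\label{rem:shortcut}
At this point the reduction to Theorem~\ref{thm:euclidean} is complete, although we shall not use it. Indeed, if $x_i\ne y_i$ are in $L$ and $d(x_i,y_i)\to0$, blowing up along $(x_i,d(x_i,y_i))$ shows that $|\pi x_i-\pi y_i|/d(x_i,y_i)\to1$. So on a compact $L'\subset L$ of positive measure and small diameter, $\pi$ is bi-Lipschitz and preserves $\Haus^\alpha$. Since $\pi(L'\cap B(x,r))\subset\pi(L')\cap B(\pi x,r)$, Proposition~\ref{prop:federer} shows that $\pi(L')$ has unit density almost everywhere. By Theorem~\ref{thm:euclidean}, $\alpha\in\N$ and $L'$ is $\alpha$-rectifiable. This can replace Propositions~\ref{prop:flat} and~\ref{prop:graph}.
\end{remark}

\begin{proposition}\label{prop:flat}
The set $W:=\pi(S)$ is a linear subspace of $V_1$ of dimension $\alpha$, and $\pi_\#\nu=\Leb_W$. In particular $\alpha\in\N$.
\end{proposition}

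\begin{proof}
By Proposition~\ref{prop:reflection}, the set $\Sigma:=\pi(S)$ is isometric to $S$, hence closed. It contains $0$ and is symmetric about each of its points. Composing the reflections about $0$ and about $u\in\Sigma$, we see that $\Sigma+2ku=\Sigma$ for all $k\in\Z$.

Let $W$ be a maximal linear subspace with $\Sigma+W=\Sigma$; we must show that $\Sigma=W$. Clearly $W\subset\Sigma$. Moreover, $\Sigma\setminus W$ stays at positive distance from $W$. Otherwise, translating by elements of $W$, we find nonzero $u_j\in\Sigma\cap W^\perp$ with $u_j\to0$ and $u_j/|u_j|\to e$. Every real multiple of $e$ is a limit of vectors $2k_ju_j$ with $k_j\in\Z$. So $\Sigma+\R e=\Sigma$, against the maximality of $W$.

Put $m:=\dim W$, $\sigma:=\pi_\#\nu$ and $\sigma_0:=\sigma\llcorner W$. By Lemma~\ref{lem:blowup}, $\sigma(B(u,r))=(2r)^\alpha$ for all Euclidean balls centred on $\Sigma$. Hence, for all small $r$, $\sigma_0(B(u,r))=(2r)^\alpha$ for every $u\in W$. For $\varphi\in C_c(W)$, Fubini's theorem gives
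\[
  (2r)^{\alpha-m}\int\varphi\,d\Leb_W=\int\Big(\frac1{(2r)^m}\int_{B(w,r)}\varphi\,d\Leb_W\Big)d\sigma_0(w)\ \xrightarrow[r\to0]{}\ \int\varphi\,d\sigma_0 .
\]
As $\sigma_0$ is locally finite and nonzero, this forces $\alpha=m$ and $\sigma_0=\Leb_W$. Finally $\sigma(B(0,R))=(2R)^m=\sigma_0(B(0,R))$ for all $R>0$, so $\sigma=\sigma_0$ and $\Sigma=W$.
\end{proof}

\section{Rectifiability of sets with unit Hausdorff density}\label{sec:proof}

We now know that $\alpha$ is a positive integer, which we denote by $m$.

\begin{proposition}\label{prop:graph}
The set $L$ contains a Lipschitz image, of positive $\mu$-measure, of a compact subset of $\R^m$.
\end{proposition}

\begin{proof}
\emph{The projection.} By Proposition~\ref{prop:federer}(b) and a left translation, we may assume that $0\in L$ and $\mu(B(0,r)\setminus L)=o(r^m)$. Take a blow-up along some sequence $(0,r_i)$, with support $S$, and let $W:=\pi(S)$. Let $p:V_1\to W$ be the orthogonal projection and $P:=p\circ\pi$. Write
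\begin{gather*}
  B_i:=B(0,2r_i),\qquad L_i:=L\cap B_i,\qquad D_i:=\{v\in W:|v|\le r_i\},\\
  C(v,\rho):=\{x\in\GG:|Px-v|<\rho\}.
\end{gather*}
The cluster points of the sets $\delta_{1/r_i}(L_i)$ lie in $S$, by Lemma~\ref{lem:blowup}. Every point of $S\cap B(0,1)$ is a limit of points of these sets, because $\mu(B_i\setminus L)=o(r_i^m)$. Since $P$ maps $S$ isometrically onto $W$, these two facts and compactness give, uniformly in $x,y\in L_i$ and $v\in D_i$,
\begin{equation}\label{eq:close}
  d(x,y)\le|Px-Py|+o(r_i)\qquad\text{and}\qquad\dist(v,P(L_i))=o(r_i).
\end{equation}

\emph{The domain.} Let $A_i$ be the set of $v\in D_i$ such that
\begin{equation}\label{eq:good}
  \mu(B_i\cap C(v,\rho))\le40^m\rho^m\quad\text{and}\quad\mu((B_i\setminus L)\cap C(v,\rho))\le\rho^m\qquad\text{for all }\rho>0 .
\end{equation}
By Proposition~\ref{prop:maximal}, applied to $P_\#(\mu\llcorner B_i)$ and $P_\#(\mu\llcorner(B_i\setminus L))$, the set $A_i$ is compact and
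\[
  \Leb_W(D_i\setminus A_i)\le4^{-m}\mu(B_i)+10^m\mu(B_i\setminus L)=(1+o(1))r_i^m .
\]
As $\Leb_W(D_i)=2^mr_i^m$, we have $\Leb_W(A_i)>0$ for large $i$. We claim that, for large $i$,
\begin{itemize}
  \item[(A)] $A_i\subset P(L_i)$;
  \item[(B)] $d(x,y)\le i\,|Px-Py|$ whenever $x,y\in L_i$ and $Px\in A_i$.
\end{itemize}
This suffices. For one such $i$, the map $P$ is a bijection from $Z:=L_i\cap P^{-1}(A_i)$ onto $A_i$ with Lipschitz inverse, and $\mu(Z)=\Haus^m(Z)\ge\Haus^m(A_i)>0$ because $P$ is $1$-Lipschitz.

\medskip

\emph{Proof of the claim.} Suppose that one of the two properties fails along a subsequence.
\begin{itemize}
  \item If it is (A), take $v_i\in A_i\setminus P(L_i)$, let $x_i\in L_i$ minimize $|Px_i-v_i|$, and let $\rho_i>0$ be the minimum.
  \item If it is (B), take a pair $x_i,y_i$ violating it, and put $v_i:=Px_i$ and $\rho_i:=d(x_i,y_i)>0$.
\end{itemize}
In both cases $v_i\in A_i$ and $|Px_i-v_i|\le\rho_i$. By \eqref{eq:close} we have $\rho_i=o(r_i)$, and also $d(x_i,0)\le r_i+o(r_i)$. So if $T_i$ denotes the rescaling along $(x_i,\rho_i)$, any bounded set is contained in $T_i(B_i)$ for large $i$. Moreover $T_i(C(v_i,t\rho_i))=C(u_i,t)$, where $u_i:=(v_i-Px_i)/\rho_i$.

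Passing to a subsequence, we may assume that $u_i\to u$, with $|u|\le1$, and that the blow-up $\nu'$ along $(x_i,\rho_i)$ exists. Let $S'$ be its support and $W':=\pi(S')$. Each compact subset of the open set $C(u,t)$ is eventually contained in $T_i(B_i\cap C(v_i,t\rho_i))$. Thus Proposition~\ref{prop:flat} gives, for $t>0$,
\begin{equation}\label{eq:cylinder}
  \Leb_{W'}(\{w\in W':|pw-u|<t\})=\nu'(C(u,t))\le\liminf_{i\to\infty}\frac{\mu(B_i\cap C(v_i,t\rho_i))}{\rho_i^m}.
\end{equation}
The right side is finite by \eqref{eq:good}. Taking $t=2$, we see that $\{w\in W':|pw|<1\}$ has finite measure, so $p$ is injective on $W'$. Since $\dim W'=m=\dim W$, also $p(W')=W$.

In case (B), the points $T_i(y_i)$ have norm $1$ and satisfy $|PT_i(y_i)|<1/i$. They have a cluster point $y$, which lies in $S'$. By Proposition~\ref{prop:reflection}, $\pi y$ is a unit vector of $W'$, and $p(\pi y)=0$. This contradicts injectivity.

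In case (A), the cylinder $C(v_i,\rho_i)$ does not meet $L_i$. By the second bound in \eqref{eq:good}, the right side of \eqref{eq:cylinder} is at most $1$ for $t=1$. But $u=pw_0$ for some $w_0\in W'$, so the set on the left contains the open unit ball of $W'$ about $w_0$, which has measure $2^m>1$. This contradiction proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha=0$, then $E$ is finite and both conditions hold. Let $\alpha>0$. Choose a Borel set $E'\supset E$ of the same measure. Then $\Haus^\alpha(E\cap A)=\Haus^\alpha(E'\cap A)$ for every Borel set $A$, so each of (i) and (ii) holds for $E$ exactly when it holds for $E'$. We may therefore assume that $E$ is Borel.

Kirchheim's theorem gives (i)$\Rightarrow$(ii). Assume (ii). Proposition~\ref{prop:flat}, with $F=E$, gives $\alpha\in\N$. Among countable unions of Lipschitz images of compact subsets of $\R^\alpha$ there is one, say $\Gamma$, of largest $\mu$-measure. If $F:=E\setminus\Gamma$ had positive measure, Proposition~\ref{prop:graph} would contradict this maximality. Hence (i) holds.
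\end{proof}

When $\GG=V_1$ the smooth-box norm is Euclidean, so Theorem~\ref{thm:euclidean} has been proved as well.

\section{Other distances in the first Heisenberg group}\label{sec:h1}

Write $\HH^1=\mathbb{C}\times\R$, with the law $(\zeta,t)*(\zeta',t')=(\zeta+\zeta',\,t+t'+2\operatorname{Im}(\zeta\overline{\zeta'}))$. The \textbf{Kor\'anyi norm} is $\|(\zeta,t)\|=(|\zeta|^4+t^2)^{1/4}$. The \textbf{Carnot--Carath\'eodory distance} between two points is the least Euclidean length of $\pi\circ\gamma$ over horizontal curves $\gamma$ joining them. Julia and Merlo state their theorem for the Kor\'anyi norm too, omitting the computation, and note that their construction fails for the Carnot--Carath\'eodory distance. The argument above handles both.

\begin{theorem}
The equivalence in Theorem~\ref{thm:main} holds in $\HH^1$ for the Kor\'anyi distance and for the Carnot--Carath\'eodory distance.
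\end{theorem}

\begin{proof}
For both distances $\pi$ is $1$-Lipschitz. Apart from this, the choice of the homogeneous norm mattered only in passing from (a) to (b) in Proposition~\ref{prop:reflection}. We redo that step.

For the Kor\'anyi norm, \eqref{eq:strict} holds. Indeed, for $x=(\zeta,t)$ and $y=(\zeta',t')$,
\[
  \|x*y\|^2=\big|(|\zeta|^2+\mathrm{i}t)+(|\zeta'|^2+\mathrm{i}t')+2\zeta\overline{\zeta'}\big|\le\|x\|^2+\|y\|^2+2|\zeta||\zeta'| .
\]
If $\|x\|=\|y\|=1$ and $\|x*y\|=2$, then $|\zeta|=|\zeta'|=1$ and $t=t'=0$. Thus $|1+\zeta\overline{\zeta'}|=2$, that is, $\zeta=\zeta'$.

For the Carnot--Carath\'eodory distance, any two points are joined by a minimizing geodesic. The image under $\pi$ of a unit speed minimizing geodesic runs at unit speed along a line, or along a circle for at most one full turn \cite[Chapter~2]{CDPT}. Let $y,z\in S$ with $\rho:=d(y,z)>0$. Starting from $w_0:=y$, part (a) gives points $w_k\in S$ with $d(z,w_k)=d(w_k,w_{k+1})=2^k\rho$. Join $z,w_0,w_1,\dots$ consecutively by minimizing geodesics. This gives a unit speed curve $\gamma:[0,\infty)\to\HH^1$ with $\gamma(0)=z$ and $\gamma(2^k\rho)=w_k$, which is therefore minimizing on every bounded interval. So $\pi\circ\gamma$ is a half-line. Evaluating it at $0$, $\rho$ and $2\rho$ gives $|\pi y-\pi z|=\rho$ and $2\pi y-\pi z=\pi w_1$, which is (b).
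\end{proof}

\end{document}
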